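\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\om}{\omega}
\newcommand{\vep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Lam}{\Lambda}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\pf}{\noindent\textit{Proof}.\ }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{Lacunary Series with Normal Continued Fractions}
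\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\om=\sum c_n/Q_n$, where the $c_n$ are bounded nonzero integers and $Q_n^2\mid Q_{n+1}$; let $c_n^*$ be the part of $c_n$ prime to all the $Q_j$. We prove that the continued fraction of $\om$ is normal if and only if $(c_n^*)$ is not eventually constant. If in addition $\log Q_n=O(2^n)$, then $\om$ obeys the laws of Khinchin and L\'evy. This applies to the automatic number
$$\sum_{n\ge0}\frac{2-(-1)^n}{10^{2^n}}=0.1301000300000001\ldots$$
and to explicit points of the middle-third Cantor set. We also bound the number of distinct partial quotients, and find that the range-renewal law of Wu and Xie can fail for such numbers.
\end{abstract}

\section{Introduction}\label{sec:1}
Wu and Xie \cite{WX} proved that, for almost every $\om$, the number $R_n(\om)$ of distinct values among the first $n$ partial quotients is asymptotic to $\sqrt{\pi n/\log2}$. They suggested that the number $\pi$ might obey this law. Every theorem of the metric theory raises the same problem, namely to exhibit a naturally defined number which satisfies it.

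The problem is hard even for the most basic laws. A number is \emph{continued fraction normal} if every finite block of partial quotients occurs with the frequency given by the Gauss measure. No classical constant is known to have this property, or to satisfy Khinchin's law for the geometric mean. The known normal numbers are constructed through their partial quotients, by concatenation \cite{AKS,V1} or by a selection algorithm \cite{BY}; see \cite{DLR} for an account. Numbers whose continued fraction can be read off from a series tend to be far from typical. For instance $\sum10^{-2^n}$ has bounded partial quotients \cite{Sh1,Km}, and so has $\sum\pm10^{-2^n}$ for every choice of signs \cite{PS}.

In this paper we show that a small change of the digits reverses this conclusion. The number
\begin{equation}\label{eq:xi}
\xi=2\sum_{n\ge0}\frac1{10^{2^n}}-\sum_{n\ge0}\frac{(-1)^n}{10^{2^n}}=0.1301000300000001\ldots
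\end{equation}
is continued fraction normal, and it satisfies
$$\lim_{n\to\infty}(a_1\cdots a_n)^{1/n}=2.68545\ldots,\qquad \lim_{n\to\infty}\frac{\log q_n}{n}=\frac{\pi^2}{12\log2}.$$
In fact we determine exactly which series of this kind are normal; see Theorem \ref{thm:1} and its proof in Section \ref{sec:3}. The two constants and the growth of $R_n$ are treated in Theorem \ref{thm:2}, which is proved in Section \ref{sec:4}. To our knowledge, these are the first numbers given by a closed series, and the first automatic numbers, which are proved to have a normal continued fraction or to obey Khinchin's law. They play the part that Stoneham's series \cite{St} play for normality in an integer base.

The reason for normality is as follows. Adding one term to the series folds the corresponding geodesic on the modular surface back on itself. For general digits the folded copy is moved by a Hecke correspondence. After $n$ terms, the $2^n$ copies are distributed like the endpoints of a random walk on a product of $p$-adic trees. If this walk spreads out, then every limit measure of the geodesic is Hecke recurrent and has positive entropy. A theorem of Lindenstrauss \cite{Li} then identifies it as the Haar measure.

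\section{Main Settings and Results}\label{sec:2}
We write $y\ll z$ or $y=O(z)$ if $|y|\le Kz$ for a constant $K$, and $y\asymp z$ if $y\ll z\ll y$. Constants may depend on the series under study. Any other dependence is indicated.

Let $\om=[a_0;a_1,a_2,\ldots]$ be irrational, with convergents $p_n/q_n$, and put $R_n(\om)=\sharp\{a_1,\ldots,a_n\}$. Let $T$ be the Gauss map, with the convention $T^j\om=[0;a_{j+1},a_{j+2},\ldots]$. Let $\mathrm d\mu=\mathrm dy/((1+y)\log2)$ be the Gauss measure. We call $\om$ \emph{normal} if
$$\lim_{n\to\infty}\frac1n\sharp\{1\le j\le n:T^j\om\in I\}=\mu(I)$$
for every cylinder $I$.

Fix integers $Q_n$ and $c_n$, $n\ge0$, such that
\begin{equation}\label{eq:hyp}
Q_0\ge2,\qquad Q_n>0,\qquad Q_n^2\mid Q_{n+1},\qquad c_n\ne0,\qquad \sup_n|c_n|<\infty,
\end{equation}
and put
\begin{equation}\label{eq:om}
\om=\sum_{n\ge0}\frac{c_n}{Q_n},\qquad \om_n=\sum_{j\le n}\frac{c_j}{Q_j}.
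\end{equation}
For large $n$ we have $0<|\om-\om_n|\ll Q_n^{-2}$, so $\om$ is irrational. Let $c_n^*$ be the largest divisor of $c_n$ which is coprime to every $Q_j$.

\begin{thm}\label{thm:1}
The number $\om$ in \eqref{eq:om} is normal if and only if the sequence $(c_n^*)$ is not eventually constant.
\end{thm}

\begin{rem}\rm
Here are some special cases.
\begin{itemize}
\item[(1)] Suppose that the nonzero decimal digits of an irrational number occur only at places which are powers of $2$. Then the number is normal if and only if at least two of the classes
$$\{1,2,4,5,8\},\qquad\{3,6\},\qquad\{7\},\qquad\{9\}$$
occur infinitely often among its digits. This covers \eqref{eq:xi}, whose digits are generated by a finite automaton.
\item[(2)] The number $\sum_{n\ge2}(5+3(-1)^n)\,3^{-2^n}$ lies in the middle-third Cantor set and is normal. Simmons and Weiss \cite{SW} proved that almost every point of this set is normal, by a method which gives no example.
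\item[(3)] The Liouville number $\sum_{n\ge1}(2-(-1)^n)\,10^{-n!}$ is normal, while Liouville's constant $\sum_{n\ge1}10^{-n!}$ is not.
\end{itemize}
\end{rem}

Normality says nothing about rare large partial quotients. For these we have the following result.

\begin{thm}\label{thm:2}
Let $\om$ be as in \eqref{eq:om}.
\begin{itemize}
\item[{\rm(1)}] If $(c_n^*)$ is not eventually constant and $\log Q_n\ll2^n$, then
\begin{equation}\label{eq:KL}
\lim_{n\to\infty}\frac{\log q_n}n=\frac{\pi^2}{12\log2},\qquad
\lim_{n\to\infty}(a_1\cdots a_n)^{1/n}=\prod_{k\ge1}\Big(1+\frac1{k(k+2)}\Big)^{\log_2k}.
\end{equation}
\item[{\rm(2)}] If $Q_{n+1}/Q_n^2$ is bounded, then
\begin{equation}\label{eq:range}
R_n(\om)\le\max_{1\le j\le n}a_j\ll\prod_{0\le r\le\log_2n}\frac{\lcm(c_r^*,c_{r+1}^*)}{\gcd(c_r^*,c_{r+1}^*)}.
\end{equation}
In particular, $\om$ is then either badly approximable or normal.
\end{itemize}
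\end{thm}

\begin{rem}\rm
Take $Q_n=3^{2^n}$, with $c_n=2$ if $5\mid n$ and $c_n=1$ otherwise. This automatic number is normal and satisfies \eqref{eq:KL}, but $R_n\ll n^{2/5}$. So it violates the law of \cite{WX}. If the changes of $c_n$ are made sparser, $R_n$ tends to infinity as slowly as we please. Our proof gives no rate of convergence in Theorem \ref{thm:1}, and we do not determine the true order of $R_n$.
\end{rem}

The folding of continued fractions goes back to Mend\`es France \cite{MF}; it was applied to series in \cite{Sh1,Sh2,Km,PS}. Einsiedler, Fishman and Shapira \cite{EFS} used Lindenstrauss's theorem to study typical points of fractals. Aka and Shapira \cite{AS} used Hecke trees to study the periods of sequences of quadratic irrationals. The commutator argument in Section \ref{sec:3.1} is that of Bourgain and Lindenstrauss \cite{BoL}; see \cite{BrL} for the case of a single prime. Our treatment of the cusp is modelled on Eskin and Margulis \cite{EM}.

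\section{Proof of Theorem \ref{thm:1}}\label{sec:3}
Let $G=\PSL_2(\R)$, $\Gamma=\PSL_2(\Z)$ and $X=\Gamma\backslash G$, and let $m$ be the Haar probability measure on $X$. Functions on $X$ are viewed as functions on $G$. Put
$$u(y)=\mat1y01,\qquad d(t)=\mat{e^{-t/2}}00{e^{t/2}},\qquad w=\mat0{-1}10.$$
Fix a Riemannian metric on $G$ which is left invariant and right $\mathrm{SO}(2)$-invariant. For a function $\vp$ on $G$, let $\|\vp\|$ be the sum of $\sup|\vp|$ and the Lipschitz constant of $\vp$.

Vectors are rows. The height of $g\in G$ is
$$\hgt(g)=\max_{0\ne v\in\Z^2}|vg|^{-2}=\max_{\gamma\in\Gamma}\mathrm{Im}(\gamma g\cdot\mathrm i).$$
The function $\log\hgt$ is Lipschitz, and the sets $\{\hgt\le Y\}$ are compact in $X$. If $\hgt(g)>1$, then up to sign there is exactly one primitive vector $v=v(g)$ with $|vg|<1$.

For $h\in\SL_2(\Q)$, let $\den(h)=\prod_p\|h\|_p$ be the least common denominator of its entries; here $\|\cdot\|_p$ is the $p$-adic maximum norm. For primitive $v\in\Z^2$, write $vh^{-1}=\rho(h,v)v'$ with $v'$ primitive and $\rho(h,v)>0$. Then $\rho(h,v)=\prod_p\|vh^{-1}\|_p^{-1}$, and
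\begin{equation}\label{eq:rho}
|v'hg|^{-2}=\rho(h,v)^2|vg|^{-2},\qquad\rho(h'h,v)=\rho(h,v)\rho(h',v').
\end{equation}
Since $\den(h)^{-1}\le\rho(h,v)\le\den(h)$, we have
\begin{equation}\label{eq:ht}
\den(h)^{-2}\hgt(g)\le\hgt(hg)\le\den(h)^2\hgt(g).
\end{equation}

Let $S$ be a finite nonempty set of primes, and let $\Delta=\PSL_2(\Z[1/p:p\in S])$. A measure $\nu$ on $X$ is \emph{Hecke recurrent} if, for every Borel set $Z\subset X$ and $\nu$-almost every $\Gamma g\in Z$, there are infinitely many cosets $\Gamma h\subset\Delta$ with $\Gamma hg\in Z$. Our main tool is the following result.

\begin{prop}[Lindenstrauss]\label{prop:L}
Let $\nu$ be a probability measure on $X$ which is invariant under right multiplication by all $d(t)$. If $\nu$ is Hecke recurrent and almost all its ergodic components have positive entropy, then $\nu=m$.
\end{prop}
This is \cite[Theorem 1.1]{Li} for the group $\SL_2(\R)\times\prod_{p\in S}\SL_2(\Q_p)$, its lattice $\SL_2(\Z[1/p:p\in S])$ and the compact subgroup $\prod_{p\in S}\SL_2(\Z_p)$.

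\subsection{A criterion for the Haar measure}\label{sec:3.1}
For a function $\vp\ge0$ on $X$ and $F\ge1$, put
$$M_F(\vp)=\sup_{g\in G}\sum_{\Gamma h\subset\Delta,\ \den(h)\le F}\vp(hg).$$
The sum has finitely many terms.

\begin{lem}\label{lem:crit}
Let $\nu$ be a finite $d(t)$-invariant measure on $X$. Suppose that for some $s,\eta>0$:
\begin{itemize}
\item[{\rm(a)}] $\nu\{\hgt>Y\}\ll Y^{-s}$;
\item[{\rm(b)}] $\nu(\vp)\ll_YF^{-\eta}M_F(\vp)$ for all $F,Y\ge1$ and all Lipschitz $\vp\ge0$ supported in $\{\hgt\le Y\}$.
\end{itemize}
Then $\nu$ is a multiple of $m$.
\end{lem}

\pf We check the hypotheses of Proposition \ref{prop:L}.

{\sc Recurrence.} Given $Z$, let $Z_k$ be the set of $\Gamma g\in Z$ for which at most $k$ cosets $\Gamma h$ satisfy $\Gamma hg\in Z$. It suffices to show that every compact $\Omega\subset Z_k$ is null. Since $\Delta$ is a group, for \emph{every} $g\in G$ at most $k$ cosets satisfy $\Gamma hg\in\Omega$.

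Put $\vp_j=\max(0,1-j\dist(\cdot,\Omega))$ and fix $F$. We claim that $M_F(\vp_j)\le k$ for large $j$. Otherwise there are $g_j\in G$, each with $k+1$ cosets of denominator at most $F$ which carry $g_j$ to within $1/j$ of $\Omega$. By \eqref{eq:ht} the heights of the $g_j$ are bounded. After multiplying the $g_j$ by elements of $\Gamma$ and passing to a subsequence, we may assume that they converge and that the cosets do not depend on $j$. The limit is carried into $\Omega$ by $k+1$ cosets, a contradiction. Now (b) gives $\nu(\Omega)\ll_\Omega kF^{-\eta}$ for every $F$, so $\nu(\Omega)=0$.

{\sc Tubes.} Let $U(\vep)\subset G$ consist of the matrices whose diagonal entries are at most $2$, and whose other entries are at most $\vep$, in absolute value. We claim that
\begin{equation}\label{eq:tube}
\nu(\Gamma zU(\vep))\ll\vep^{\eta/5},
\end{equation}
uniformly for $z$ in a compact subset of $G$. In this step the constants may depend on that set.

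Choose a Lipschitz function $0\le\vp\le1$ which equals $1$ on $\Gamma zU(\vep)$ and vanishes outside $\Gamma zU'$. Here $U'$ is defined like $U(\vep)$, with the bounds $3$ and $2\vep$. Put $F=(c/\vep)^{1/4}$, where $c>0$ is a small constant; we may assume $F\ge1$.

Fix $g$. From each coset with $\den(h)\le F$ and $\vp(hg)>0$, choose a representative with $hg\in zU'$. Let $h_0$ be one of these representatives, and lift each $\beta=hh_0^{-1}$ to $\SL_2(\Q)$. Then $\den(\beta)\le F^2$. Also $z^{-1}\beta z=(b_{ij})$ has diagonal entries $O(1)$ and other entries $O(\vep)$.

For two such matrices, $\beta\beta'-\beta'\beta$ has entries $O(cF^{-4})$ with denominator at most $F^4$. Hence they commute. If $\beta$ is not scalar, its traceless part has an entry of size at least $F^{-2}/2$. So $|b_{11}-b_{22}|\gg F^{-2}$, and
$$(\mathrm{tr}\,\beta)^2-4=(b_{11}-b_{22})^2+4b_{12}b_{21}>0.$$
Thus the $\beta$ are simultaneously diagonalizable over $\Q$ or over a real quadratic field. Each is determined by its first eigenvalue $\zeta$, and $|\zeta|\asymp1$. Both $\den(\beta)\zeta$ and $\den(\beta)/\zeta$ are algebraic integers, so there are $O((\log2F)^{2|S|})$ possible ideals $(\zeta)$. Each of them has $O(1)$ generators of size $\asymp1$, because a quadratic unit greater than $1$ is at least $(1+\sqrt5)/2$. Therefore $M_F(\vp)\ll(\log2F)^{2|S|}$, and (b) gives \eqref{eq:tube}.

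{\sc Entropy.} The injectivity radius at $y\in X$ is $\gg1/\hgt(y)$. Fix a small $r_0>0$. For each $j\ge0$, cut $\{2^{j-1}\le\hgt<2^j\}$ into $O(2^{3j})$ sets of diameter less than $r_02^{-j}$. Call the resulting partition $\mathcal P$, and put $\mathcal P_n=\bigvee_{|i|\le n}\mathcal Pd(i)$.

Let $y,y'$ lie in one atom of $\mathcal P_n$. For $|i|\le n$ we have $y'd(i)=yd(i)b_i$ with $\dist(b_i,1)<r_0/\hgt(yd(i))$. The bound on the injectivity radius forces $b_{i+1}=d(-1)b_id(1)$. Hence $b_0\in U(e^{-n})$. By \eqref{eq:tube}, every atom of $\mathcal P_n$ which meets $\{\hgt\le Y\}$ has measure $O_Y(e^{-\eta n/5})$.

Let $\nu'$ be the normalized restriction of $\nu$ to any invariant set of positive measure. By (a), $\mathcal P$ has finite $\nu'$-entropy. Choose $Y$ with $\nu'\{\hgt\le Y\}\ge1/2$. Then the $\nu'$-entropy of $\mathcal P_n$ is at least $\eta n/10-O_{\nu'}(1)$. So $\nu'$ has positive entropy, and the ergodic components of zero entropy form a null set. \qed

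\subsection{Folding the geodesic}\label{sec:3.2}
Until the end of Section \ref{sec:3.5} we assume that $(c_n^*)$ is not eventually constant. Let $C$ be the least common multiple of the $c_n$, and let $S$ be the set of its prime divisors. Call $p\in S$ \emph{active} if it divides no $Q_n$. Put
$$x(t)=u(\om)d(t),\qquad\delta_n=\om_{n+1}-\om_n=\frac{c_{n+1}}{Q_{n+1}},\qquad t_n=-\log|\delta_n|,$$
and
\begin{equation}\label{eq:g}
g_n=u(\om_n)\mat10{1/\delta_n}1u(-\om_n)=\mat{1+\om_n/\delta_n}{-\om_n^2/\delta_n}{1/\delta_n}{1-\om_n/\delta_n}.
\end{equation}
Since $Q_n\om_n\in\Z$ and $C/\delta_n\in Q_n^2\Z$, the matrix $Cg_n$ is integral. So $g_n\in\Delta$.

By \eqref{eq:hyp}, $t_{n+1}\ge2t_n-O(1)$ and $|\om-\om_n|\ll e^{-t_n}$. Fix $n_0$ such that, for $n\ge n_0$, we have $t_{n+1}>t_n\ge1$ and $\ord_pQ_n\ge\ord_pC$ for every inactive $p\in S$. From now on all indices of $g_n$ and $t_n$ are at least $n_0$. Then $t_n\gg2^n$. Let $J_n=[2t_n,t_{n+1}]$; this interval may be empty.

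\begin{lem}\label{lem:fold}
\begin{itemize}
\item[{\rm(1)}] For $0\le t\le t_n$, we have $\dist(g_nx(t),\,x(2t_n-t)w)\ll e^{-t}+e^{t-t_n}$.
\item[{\rm(2)}] Write $\om_{n+1}=P/q$ in lowest terms, and put $v=(q,-P)$. For $t\in J_n$, we have $|vx(t)|^{-2}\asymp e^t/q^2\gg e^{t-2t_n}$.
\end{itemize}
\end{lem}

\pf Multiplying out gives $g_n=u(\om_{n+1})\,d(2t_n)\,w\,u(\delta_n-\om_n)$ in $G$. Since $u(y)d(t)=d(t)u(ye^t)$ and $wd(t)=d(-t)w$, we get
$$g_nx(t)=x(2t_n-t)\;u\big((\om_{n+1}-\om)e^{2t_n-t}\big)\;w\;u\big((\om-\om_n+\delta_n)e^t\big).$$
The two arguments of $u$ are $O(e^{-t})$ and $O(e^{t-t_n})$, which proves (1). For (2), note that
$$vx(t)=qe^{-t/2}\big(1,\ (\om-\om_{n+1})e^t\big).$$
The last coordinate in the bracket is bounded for $t\le t_{n+1}$, and $q\le Q_{n+1}\ll e^{t_n}$. \qed

Define positive measures on $G$ by
$$\Lam_n(\vp)=2^{-n}\int_0^{t_n}[\vp(x(t))+\vp(x(t)w)]\,\mathrm dt,\qquad E_n(\vp)=\int_{J_n}[\vp(x(t))+\vp(x(t)w)]\,\mathrm dt.$$
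Let $\sigma_n$ be independent random variables, uniform on $\{0,1\}$. For $n\le N$ put
$$H_{n,N}=g_{N-1}^{\sigma_{N-1}}\cdots g_n^{\sigma_n},\qquad P_{n,N}\vp(g)=\E\,\vp(H_{n,N}g).$$
Then $P_{n,N}=P_{n,r}P_{r,N}$ for $n\le r\le N$. Since the metric is left invariant, $\|P_{n,N}\vp\|\le\|\vp\|$.

Up to an interval of bounded length, $[0,t_{n+1}]$ consists of $[0,t_n]$, $[t_n,2t_n]$ and $J_n$. Applying Lemma \ref{lem:fold}(1) to the second part, we obtain
$$\Lam_{n+1}(\vp)=\Lam_n(P_{n,n+1}\vp)+2^{-n-1}E_n(\vp)+O(2^{-n}\|\vp\|).$$
By iteration, for every bounded Lipschitz function $\vp$ on $G$,
\begin{equation}\label{eq:main}
\Lam_N(\vp)=\Lam_n(P_{n,N}\vp)+\sum_{r=n}^{N-1}2^{-r-1}E_r(P_{r+1,N}\vp)+O(2^{-n}\|\vp\|).
\end{equation}

\subsection{Estimating the random walk}\label{sec:3.3}
A \emph{rise} is a pair $(p,r)$ such that $p$ is active and $\ord_p\delta_{r+1}>\ord_p\delta_r$. For active $p$, the sequence $\ord_p\delta_r=\ord_pc_{r+1}^*$ is bounded. For at least one active $p$ it is not eventually constant. Hence there are infinitely many rises. Let $\kappa_p(n,N)$ be the number of rises $(p,r)$ with $n\le r\le N-2$, and let $\kappa(n,N)=\sum_p\kappa_p(n,N)$.

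\begin{lem}\label{lem:walk}
There are $A>1$ and $\theta,s\in(0,1)$ with the following properties. For all $n\le N$, writing $H=H_{n,N}$ and $\kappa=\kappa(n,N)$,
\begin{itemize}
\item[{\rm(1)}] $\den(H)\le A^{\kappa+1}$;
\item[{\rm(2)}] $\Pb(H\in\Gamma h)\le\theta^\kappa$ for every $h\in\Delta$;
\item[{\rm(3)}] $\E\,\rho(H,v)^{2s}\ll\theta^\kappa$ uniformly for primitive $v\in\Z^2$.
\end{itemize}
\end{lem}

\pf (1) Let $p\in S$ be inactive. By \eqref{eq:g} and the choice of $n_0$, each $g_r$ has diagonal entries in $\Z_p$, upper right entry in $C^{-1}\Z_p$ and lower left entry in $C\Z_p$. These conditions define a subgroup of $\SL_2(\Q_p)$, so $\|H\|_p\le C$.

Let $p$ be active. Put $\lambda_r=\delta_r/\delta_{r+1}$ and
$$B_r=\mat{\delta_r}{\om_r}01,\qquad L=\mat1011.$$
Then
$$g_r=B_rLB_r^{-1},\qquad B_{r+1}^{-1}B_r=\mat{\lambda_r}{-\lambda_r}01.$$
The quantity $\|B\|_p^2/|\det B|_p$ is submultiplicative in $B$. It is bounded for $B_r^{\pm1}$, equals $1$ for $L$, and equals $p^{|\ord_p\lambda_r|}$ for $B_{r+1}^{-1}B_r$. Hence
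\begin{equation}\label{eq:level}
\|H\|_p^2\ll\prod_{r=n}^{N-2}p^{|\ord_p\lambda_r|}.
\end{equation}
A bounded sequence with $\kappa_p$ increases has total variation $O(\kappa_p+1)$. So $\log\|H\|_p\ll\kappa_p+1$, and (1) follows.

(2) Fix an active $p$. Let $V$ be the vertex set of the Bruhat--Tits tree of $\mathrm{PGL}_2(\Q_p)$ (see \cite{Se}), and let $o$ be the vertex fixed by $\SL_2(\Z_p)$. The ends of the tree form $\mathbb P^1(\Q_p)$. We claim that, for all rises $(p,r)$, the operators
$$\tfrac14(1+g_r^{-1})(1+g_{r+1}^{-1})$$
on $\ell^2(V)$ have norm at most some constant $\theta_0<1$.

Conjugation by $B_{r+1}$ turns $g_{r+1}$ into $L$, and $g_r$ into
$$L_\lambda=\mat0{-\lambda}{1/\lambda}2,\qquad\lambda=\lambda_r.$$
Here $\lambda$ lies in the compact set $1<|\lambda|_p\le|C|_p^{-1}$. Suppose that the claim fails. By the parallelogram law there are $\lambda^{(j)}\to\lambda$ in this set, and unit vectors $f_j$, such that $Lf_j-f_j\to0$ and $L_{\lambda^{(j)}}f_j-f_j\to0$. Any weak limit of the measures $|f_j|^2$ on the compact space $V\cup\mathbb P^1(\Q_p)$ is a probability measure invariant under $L$ and $L_\lambda$.

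The product $L_\lambda L$ has trace $2-\lambda$, and $|2-\lambda|_p>1$. So it acts as a translation along an axis, and the measure is supported on the two ends of that axis. The support is invariant under $L$ and $L_\lambda$, so $L^2$ and $L_\lambda^2$ fix a common end. But these are nontrivial unipotent matrices, whose only fixed ends are $0$ and $-\lambda$ respectively. This contradiction proves the claim.

The operator $\E\,H^{-1}$ is the ordered product of the contractions $\frac12(1+g_r^{-1})$, $n\le r<N$. The rises at $p$ supply at least $\kappa_p/2$ disjoint pairs $\{r,r+1\}$. Hence
\begin{equation}\label{eq:anti}
\Pb(H^{-1}o=z)\le\theta_0^{\kappa_p/2}\qquad\text{for all }z\in V.
\end{equation}
The coset $\Gamma H$ determines $H^{-1}o$, and some $p$ has $\kappa_p\ge\kappa/|S|$. This gives (2).

(3) Again fix an active $p$, and let $\dist_p$ be the distance in its tree. The function $Wo\mapsto2\log_p\|vW\|_p$, for $W\in\SL_2(\Q_p)$, is a Busemann function. That is, $v$ determines a ray $\mathcal R$ from $o$ such that
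$$2\log_p\|vW\|_p=\dist_p(o,Wo)-2\ell(W),$$
where $\ell(W)$ is the length of $[o,Wo]\cap\mathcal R$. A ball of radius $R$ has $O(p^R)$ vertices. So \eqref{eq:anti} gives $\E\dist_p(o,H^{-1}o)\ge c\kappa_p-O(1)$ for some $c>0$.

Next we show that $\E\,\ell(H^{-1})\ll1$. The path $z_r=H_{n,r}^{-1}o$, $n\le r\le N$, has bounded steps. Hence some $z_r$ lies within $O(1)$ of the vertex where $[o,z_N]$ leaves $\mathcal R$. Put $j=\kappa_p(n,r)$, and let $r_j$ be the first index with $\kappa_p(n,r_j)=j$. By the proof of (1), $\ell(H^{-1})\ll j+1$ and $\dist_p(z_{r_j},z_r)\ll1$. Thus $z_{r_j}$ lies within $O(1)$ of an initial segment of $\mathcal R$ of length $O(j+1)$. For each $j$ the index $r_j$ is not random, so by \eqref{eq:anti} this event has probability $O((j+1)\theta_0^{j/2})$. Therefore
$$\E\,\ell(H^{-1})\ll\sum_{j\ge0}(j+1)^2\theta_0^{j/2}\ll1.$$

Summing over $p\in S$, we find $c'>0$ such that
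$$\E\log\rho(H,v)=-\sum_{p\in S}\E\log\|vH^{-1}\|_p\le O(1)-c'\kappa.$$
Choose $k_0$ so that this is at most $-1$ whenever $\kappa\ge k_0$. If $k_0\le\kappa\le k_0+|S|$, then $\log\rho(H,v)$ is bounded by (1). So $\E\,\rho(H,v)^{2s}\le1-s$ for a small fixed $s$ and all $v$.

A general interval $[n,N)$ can be cut into at least $\kappa/(k_0+2|S|)-1$ intervals of this kind, followed by one with fewer than $k_0$ rises. Now (3) follows from independence and \eqref{eq:rho}, after increasing $\theta$ if necessary. \qed

\subsection{Estimating the mass near the cusp}\label{sec:3.4}
When $Q_n$ grows quickly, the geodesic spends most of its time in the cusp. We therefore normalize by
$$D_n=\Lam_n\{\hgt\le2\}.$$
This is positive, because $\hgt(x(0))=1$.

\begin{lem}\label{lem:mass}
\begin{itemize}
\item[{\rm(1)}] $\Lam_n\{\hgt\le Y\}\ll D_n\log Y$ for $Y\ge2$.
\item[{\rm(2)}] $D_n\gg1$.
\item[{\rm(3)}] $D_{n+1}\ll D_n$, and $D_n\ll(\kappa(n,N)+1)D_N$ for $n\le N$.
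\item[{\rm(4)}] $\limsup_{N\to\infty}D_N^{-1}\Lam_N\{Y\le\hgt\le2Y\}\ll Y^{-s}$ for $Y\ge4$.
\end{itemize}
\end{lem}

\pf (1) During an excursion into $\{\hgt>1\}$, the height of $x(t)$ has the form $R/\cosh(t-t')$. The excursion spends time at most $2\,\mathrm{arcosh}(Y/2)\le2\log Y$ in $\{2<\hgt\le Y\}$. Before it reaches height $2$, it spends time at least $\log2$ in $\{1<\hgt\le2\}$. This proves (1).

For the other parts we introduce some test functions. Put $\chi(y)=\min(1,\max(0,\log_2y))$. For $Y\ge4$, let $\psi$ be either of
$$\psi_1(y)=\chi(2y/Y),\qquad\psi_2(y)=\chi(2y/Y)-\chi(y/(2Y)).$$
Fix $n<N$. For $r\le N$ define
$$\Phi_r(g)=\chi(\hgt(g))\;\E\,\psi\big(\rho(H_{r,N},v(g))^2\hgt(g)\big),$$
with $\Phi_r(g)=0$ if $\hgt(g)\le1$. Then $\Phi_N=\psi\circ\hgt$. Since $\pm v(g)$ is locally constant on $\{\hgt>1\}$, we have $\|\Phi_r\|\ll1$. Since $\psi(y)\le(2y/Y)^s$, Lemma \ref{lem:walk}(3) gives
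\begin{equation}\label{eq:Phi}
\Phi_r(g)\ll Y^{-s}\theta^{\kappa(r,N)}\hgt(g)^s.
\end{equation}
In particular $\Lam_n(\Phi_n)\to0$ if $n$ is fixed and $N\to\infty$.

Define $N=N_0>N_1>\cdots>N_K=n$ as follows. Let $N_k$ be the largest index $\ge n$ with $\kappa(N_k,N_{k-1})\ge1$, and let $N_k=n$ if there is none. Then
$$k-1\le\kappa(N_k,N)\le2|S|k.$$
Moreover $\den(H_{r,N_{k-1}})\le A_1:=A^{|S|+1}$ for $N_k\le r\le N_{k-1}$.

Suppose that $\hgt(g)>2A_1^2$ and $\den(h)\le A_1$. Apply \eqref{eq:rho} with $v=v(g)$. It gives $|v'hg|^{-2}>2$, so $v(hg)=\pm v'$ and $\chi(\hgt(hg))=1$. The cocycle identity in \eqref{eq:rho} now shows that
\begin{equation}\label{eq:high}
P_{r,N_{k-1}}\Phi_{N_{k-1}}=\Phi_r\quad\text{on }\{\hgt>2A_1^2\},\qquad N_k\le r\le N_{k-1}.
\end{equation}
On the complement of this set we use \eqref{eq:ht} and \eqref{eq:Phi}. Together these give
\begin{equation}\label{eq:step}
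P_{N_k,N_{k-1}}\Phi_{N_{k-1}}\le\Phi_{N_k}+O(Y^{-s}\theta^k)\,1_{\{\hgt\le2A_1^2\}}.
\end{equation}
Iterating over $k$, we obtain
\begin{equation}\label{eq:marg}
P_{n,N}(\psi\circ\hgt)\le\Phi_n+O(Y^{-s}).
\end{equation}

(2) Take $\psi=\psi_1$, and fix $Y$ so large that the last term of \eqref{eq:marg} is at most $1/2$. Apply \eqref{eq:main} to $\vp=1-\psi\circ\hgt$. The terms $E_r$ are nonnegative, and $\Lam_n$ has total mass $2^{1-n}t_n$. So
$$\liminf_{N\to\infty}\Lam_N\{\hgt\le Y\}\ge2^{-n}(t_n-O(1)).$$
The right side is positive for a large fixed $n$. Now (2) follows from (1).

(3) Let $\vp=1-\chi(\hgt/Y')$. This function equals $1$ on $\{\hgt\le Y'\}$ and vanishes on $\{\hgt\ge2Y'\}$. For $Y'=2$, Lemma \ref{lem:fold}(2) gives $E_n(\vp)\ll1$. So by \eqref{eq:main}, \eqref{eq:ht}, (1) and (2),
$$D_{n+1}\le\Lam_n\{\hgt\le4A^2\}+O(2^{-n})\ll D_n.$$
For $Y'=2A^{2\kappa(n,N)+2}$, we have $P_{n,N}\vp=1$ on $\{\hgt\le2\}$. In the same way,
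$$D_n\le\Lam_N(\vp)+O(2^{-n})\ll(\kappa(n,N)+1)D_N.$$

(4) Take $\psi=\psi_2$. We claim that
$$E_r(P_{r+1,N_{k-1}}\Phi_{N_{k-1}})\ll1\qquad\text{for }N_k\le r<N_{k-1}.$$
Remove from $J_r$ an initial interval of bounded length. By Lemma \ref{lem:fold}(2), on the rest of $J_r$ the vector $v(x(t))$ is constant, and the height of $x(t)$ exceeds $2A_1^2$ and is $\asymp e^t/q^2$. The same holds for $x(t)w$. By \eqref{eq:high}, the integrand there is $2\,\E\,\psi(\rho^2\hgt(x(t)))$, where the random variable $\rho$ does not depend on $t$. Since $\psi$ is supported in $[Y/2,4Y]$, each value of $\rho$ contributes only on a set of $t$ of bounded length. This proves the claim.

By \eqref{eq:main}, \eqref{eq:step}, (1) and (3), it follows that
$$\Lam_{N_{k-1}}(\Phi_{N_{k-1}})\le\Lam_{N_k}(\Phi_{N_k})+O(Y^{-s}k\theta^kD_N)+O(2^{-N_k}).$$
Summing over $k$ gives
$$\Lam_N\{Y\le\hgt\le2Y\}\le\Lam_n(\Phi_n)+O(Y^{-s}D_N)+O(2^{-n}).$$
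Divide by $D_N\gg1$, let $N\to\infty$, and then let $n\to\infty$. \qed

\subsection{Equidistribution and normality}\label{sec:3.5}

\begin{prop}\label{prop:equi}
There is $\alpha>0$ such that, for every continuous compactly supported function $\vp$ on $X$,
\begin{equation}\label{eq:equi}
\lim_{N\to\infty}\frac1{2^ND_N}\int_0^{t_N}\vp(x(t))\,\mathrm dt=\alpha\,m(\vp).
\end{equation}
\end{prop}

\pf By Lemma \ref{lem:mass}(1), the projections of $\Lam_N/D_N$ to $X$ are precompact in the vague topology. Let $\nu$ be a limit point. It is $d(t)$-invariant, because $2^ND_N\to\infty$. By Lemma \ref{lem:mass}(4), it is finite and satisfies condition (a) of Lemma \ref{lem:crit}.

We check condition (b). Since $M_F(\vp)\ge\sup\vp$, we may assume that $F$ is large. Put $k=\lfloor\log_AF\rfloor-|S|-1$. For large $N$, let $n$ be the largest index with $\kappa(n,N)\ge k$. Then $\kappa(n,N)\le k+|S|$. Also $n\to\infty$ as $N\to\infty$, since there are infinitely many rises.

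By Lemma \ref{lem:walk}(1), $\den(H_{r,N})\le F$ for $n\le r\le N$. So each $P_{r,N}\vp$ is supported in $\{\hgt\le YF^2\}$. By Lemma \ref{lem:fold}(2), the terms $E_r$ in \eqref{eq:main} are $O_{\vp,F}(1)$. By Lemma \ref{lem:walk}(2), $P_{n,N}\vp\le\theta^kM_F(\vp)$. Hence
$$\Lam_N(\vp)\le\theta^kM_F(\vp)\,\Lam_n\{\hgt\le YF^2\}+O_{\vp,F}(2^{-n}).$$
Parts (1)--(3) of Lemma \ref{lem:mass} now give $\nu(\vp)\ll_Yk^2\theta^kM_F(\vp)$. This is (b).

By Lemma \ref{lem:crit}, $\nu$ is a multiple of $m$. The boundary of $\{\hgt\le2\}$ is $m$-null, so $\nu\{\hgt\le2\}=1$. Therefore $\Lam_N/D_N\to2\alpha m$, where $2\alpha=1/m\{\hgt\le2\}$.

Finally, let $\nu'$ be a limit point of the measures on the left of \eqref{eq:equi}. It is $d(t)$-invariant and at most $2\alpha m$. By the ergodicity of the geodesic flow it is a multiple of $m$. The sum of $\nu'$ and its translate by $w$ is $2\alpha m$, so $\nu'=\alpha m$. \qed

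We now return to partial quotients. For an interval $I\subset(0,1)$, let $\vp_I(g)$ be the number of bases $(y,y')$ of the lattice $\Z^2g$ such that
$$0<y_1<y_1',\qquad1\le y_1'<\sqrt e,\qquad-y_2'/y_2\in I.$$
Such a basis satisfies $y_1|y_2'|+y_1'|y_2|=1$, so all its coordinates are bounded. Hence $\vp_I$ is a bounded function on $X$ with compact support, and it is continuous $m$-almost everywhere. So \eqref{eq:equi} holds for $\vp_I$.

Recall that $(q,-p)x(t)=(qe^{-t/2},(q\om-p)e^{t/2})$. By \cite[Theorem 172]{HW}, the bases counted by $\vp_I(x(t))$ come from pairs of consecutive convergents $p_{j-1}/q_{j-1}$, $p_j/q_j$. For such a pair $-y_2'/y_2=T^j\om$, and the condition on $y_1'$ reads $2\log q_j-1<t\le2\log q_j$. Thus
\begin{equation}\label{eq:count}
\int_0^t\vp_I(x(\tau))\,\mathrm d\tau=\sharp\{j\ge1:q_j^2\le e^t,\ T^j\om\in I\}+O(1).
\end{equation}

This identity holds for every irrational number. For almost every real number the corresponding geodesic ray is equidistributed, and the laws of Gauss--Kuzmin and L\'evy hold. Applying \eqref{eq:count} to one such number, we find
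\begin{equation}\label{eq:const}
m(\vp_I)=\frac{6\log2}{\pi^2}\,\mu(I).
\end{equation}

For our $\om$, put $j_N=\sharp\{j\ge1:q_j^2\le e^{t_N}\}$. By \eqref{eq:equi}--\eqref{eq:const}, $j_N\asymp2^ND_N$ and
$$\lim_{N\to\infty}\frac1{j_N}\sharp\{1\le j\le j_N:T^j\om\in I\}=\mu(I)$$
for every interval $I\subset(0,1)$. By Lemma \ref{lem:mass}(3), $j_{N+1}\ll j_N$. Hence every weak limit on $[0,1]$ of the empirical measures of $T\om,\ldots,T^n\om$ is at most a constant multiple of $\mu$. Such a limit is $T$-invariant, because $T$ is continuous $\mu$-almost everywhere. By ergodicity it equals $\mu$. So $\om$ is normal.

\subsection{The eventually constant case}\label{sec:3.6}
Suppose that $c_n=\pm c^*e_n$ for large $n$, where each prime factor of the positive integer $e_n$ divides some $Q_j$. Let $M$ be $Q_0$ times the least common multiple of the $e_n$, and put $Q_n'=Q_n/(Me_n)$. For $n\ge n_1$, say, the $Q_n'$ are integers greater than $1$. So are the numbers
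$$k_n=\frac{Q_{n+1}'}{(Q_n')^2}=\frac{Q_{n+1}}{Q_n^2}\cdot\frac{Me_n^2}{e_{n+1}}.$$
The number $\om'=\sum_{n\ge n_1}\pm1/Q_n'$, with the signs of the $c_n$, differs from $M\om/c^*$ by a rational number. Its partial sums have exact denominators $Q_n'$.

The classical folding lemma \cite{PS} states that, if $p/q=[b_0;b_1,\ldots,b_j]$ is in lowest terms, then
$$\frac pq+\frac{(-1)^j}{kq^2}=[b_0;b_1,\ldots,b_j,\,k-1,\,1,\,b_j-1,\,b_{j-1},\ldots,b_1].$$
Here a block $a,0,b$ is read as $a+b$. The parity of $j$ is at our disposal, since a rational number has two expansions.

Let $W_n$ be the word of partial quotients of the partial sum of $\om'$ ending at $n$, without the integer part. Its length $l_n$ tends to infinity. By the folding lemma, $W_{n+1}$ is $W_n$ followed by its mirror image, except for $O(1)$ letters at the junction.

Remove a suitable bounded number of letters from both ends of $W_n$, and call the result $W$. Then $W_N$ contains $2^{N-n}$ disjoint copies of $W$ or of its mirror image, and $l_N\le2^{N-n}(l_n+O(1))$. So these two blocks together have upper frequency $\gg1/l_n$ in $\om'$. Their cylinders have Gauss measure $O(2^{-l_n})$. Taking $n$ large, we see that $\om'$ is not normal.

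Vandehey \cite[Theorem 1.1]{V2} proved that every M\"obius map with integer coefficients and nonzero determinant preserves normality. Hence $\om$ is not normal. This completes the proof of Theorem \ref{thm:1}. \qed

\section{Proof of Theorem \ref{thm:2}}\label{sec:4}

\subsection{Proof of Eq. (\ref{eq:KL})}
The sequence $2^{-n}\log Q_n$ is nondecreasing, and by assumption it is bounded. So $t_n\asymp2^n$. Also $|J_r|\le\log Q_{r+2}-2\log Q_{r+1}+O(1)$, so $\sum_r2^{-r}|J_r|<\infty$.

Apply \eqref{eq:main} and \eqref{eq:marg} to $\psi_1\circ\hgt$. Letting $N\to\infty$ and then $n\to\infty$, we get
$$\limsup_{N\to\infty}\Lam_N\{\hgt\ge Y\}\ll Y^{-s}.$$
Let $\nu_t$ be the probability measure on $X$ given by the time average of $x(\tau)$ over $[0,t]$. The last bound shows that the measures $\nu_{t_N}$ are tight. By Proposition \ref{prop:equi} they converge to $m$.

Since $t_{N+1}\ll t_N$, the whole family $(\nu_t)$ is tight. Each of its limit points as $t\to\infty$ is invariant and at most a constant multiple of $m$. Hence $\nu_t\to m$. Now \eqref{eq:count} and \eqref{eq:const}, with $I=(0,1)$, give
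$$\sharp\{j\ge1:q_j^2\le e^t\}\sim\frac{6\log2}{\pi^2}\,t.$$
This is the first limit in \eqref{eq:KL}.

Since $\log q_n=-\sum_{0\le j<n}\log T^j\om+O(1)$, that limit says that
$$\frac1n\sum_{0\le j<n}\log\frac1{T^j\om}\longrightarrow\frac{\pi^2}{12\log2}=\int_0^1\log\frac1y\,\mathrm d\mu(y).$$
The empirical measures of the orbit converge weakly to $\mu$, by Theorem \ref{thm:1}. So the nonnegative function $\log(1/y)$ is uniformly integrable with respect to them. The same then holds for $\log\lfloor1/y\rfloor$, which lies between $0$ and $\log(1/y)$. Therefore
$$\frac1n\sum_{j=1}^n\log a_j\longrightarrow\int_0^1\log\lfloor1/y\rfloor\,\mathrm d\mu(y),$$
which is the second limit in \eqref{eq:KL}. \qed

\subsection{Proof of Eq. (\ref{eq:range})}
The first inequality is trivial. Suppose that $(c_n^*)$ is eventually constant. Then the $k_n$ of Section \ref{sec:3.6} are bounded. The new letters at each junction are $k_n-1$, $1$, and letters differing by at most $1$ from the last letters of $W_n$. These last letters are the first letters in reverse order, so they are bounded. Thus $\om'$ is badly approximable, and hence so is $\om$.

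Now suppose that $(c_n^*)$ is not eventually constant. We claim that
\begin{equation}\label{eq:maxht}
\hgt(x(t))\ll\max\den(H_{n_0,N})^2\qquad\text{for }0\le t\le t_N,
\end{equation}
where the maximum is over all values of the $\sigma_r$.

Start with $\tau_0=t$. As long as $\tau_i\in(t_{n(i)},t_{n(i)+1}]$ and $\tau_i\le2t_{n(i)}$ for some $n(i)\ge n_0$, put $\tau_{i+1}=2t_{n(i)}-\tau_i$. The indices $n(i)$ decrease strictly. So the process stops at some $\tau_k$, which lies in $[0,t_{n_0}]$ or in one of the $J_n$. In both cases $x(\tau_k)$ has bounded height. Indeed, the $J_n$ now have bounded length, and $x(2t_n)$ is within $O(1)$ of $g_nx(0)w$.

By Lemma \ref{lem:fold}(1), the point $x(\tau_i)w$ is within $O(e^{-\tau_{i+1}}+e^{\tau_{i+1}-t_{n(i)}})$ of $g_{n(i)}x(\tau_{i+1})$. If $i+2\le k$, then
$$\tau_{i+2}=2t_{n(i+1)}-\tau_{i+1}\le t_{n(i)}-\tau_{i+1}+O(1).$$
So the sum of all these errors is $O(1+\sum_ie^{-\tau_i})$. This is $O(1)$, because $\tau_i>t_{n(i)}$ for $i<k$. Hence $x(t)w^k$ is within $O(1)$ of $g_{n(0)}\cdots g_{n(k-1)}x(\tau_k)$. The product of the $g_{n(i)}$ is a value of $H_{n_0,N}$, so \eqref{eq:ht} gives \eqref{eq:maxht}.

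For $0\le j<n$, take $t$ with $e^t=q_j/|q_j\om-p_j|$. Then $1\le e^t\le2q_n^2$, and
$$\hgt(x(t))\ge\frac1{2q_j|q_j\om-p_j|}>\frac{a_{j+1}}2.$$
Since $Q_{n+1}/Q_n^2$ is bounded, we have $\log Q_n\ll2^n$. So \eqref{eq:KL} gives $\log q_n\ll n$. Hence all these times $t$ are at most $t_N$ for some $N\le\log_2n+O(1)$. By \eqref{eq:maxht} and \eqref{eq:level}, and since the inactive primes contribute a bounded factor,
$$\max_{1\le j\le n}a_j\ll\prod_{r=n_0}^{N-2}\ \prod_{p\text{ active}}p^{|\ord_p\lambda_r|}\ll\prod_{0\le r\le\log_2n}\frac{\lcm(c_r^*,c_{r+1}^*)}{\gcd(c_r^*,c_{r+1}^*)}.$$
This proves \eqref{eq:range}. The last assertion of Theorem \ref{thm:2} follows from \eqref{eq:range} and Theorem \ref{thm:1}. \qed

\end{document}
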